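\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\ud}{\underline d}
\newcommand{\ue}{\underline e}
\newcommand{\um}{\underline m}
\newcommand{\uu}{\underline u}
\newcommand{\ux}{\underline x}

\begin{document}
\title[Cluster variables from reflections and valuations]{Cluster variables of Dynkin quivers from reflections and valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caldero and Chapoton expressed the cluster variables of a Dynkin quiver by Euler characteristics of Grassmannians of submodules. We give a short proof of their theorem which uses neither Auslander--Reiten theory, nor cluster categories, nor the classification of cluster algebras of finite type. It applies one elementary property of the Coxeter element twice: to the dimension vector of a module, and to the orders of the poles of the initial variables along the divisor of a cluster variable.
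\end{abstract}

\maketitle

\section{Introduction}

The cluster algebra of a quiver $Q$, defined by Fomin and Zelevinsky \cite{FZ1}, is generated by the cluster variables, which are produced from initial variables $u_1,\dots,u_n$ by repeated mutation. Caldero and Chapoton \cite{CC} attached a Laurent polynomial $X_M$ to each representation $M$ of $Q$. For $Q$ of type A-D-E, they proved that the $X_M$ span the cluster algebra over $\Q[u_1,\dots,u_n]$, and that the cluster variables are the $u_i$ and the $X_M$ with $M$ indecomposable.

Two inclusions are involved: each such $X_M$ is a cluster variable, and there are no other ones. In \cite{CC}, the first comes from almost split sequences, point counting and the cluster category of \cite{BMRRT}; Cerulli Irelli \cite{CI} later treated the almost split sequences by a deformation argument. The second is taken from the finite type classification \cite{FZ2}. There are also general theories in which arbitrary mutations can be followed on representations: cluster categories with their multiplication formulas \cite{CK}, and quivers with potentials \cite{DWZ}.

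The most elementary route known to us follows only the mutations at sinks, by means of the reflection functors of \cite{BGP}. It appears in rank two in \cite{CZ}, and in any rank in the work of Dupont \cite{Dup}, Rupel \cite{Rup} and Mou \cite{Mou}. It gives the first inclusion quickly. But these mutations reach only a small part of the seeds, called the belt, and in \cite{Rup,Mou} the second inclusion is again imported from the theory of finite type. That is by far the longest part of the resulting proof: the argument of \cite{FZ2} goes through generalized associahedra, and the one in \cite{FWZ} treats the Dynkin diagrams case by case.

In this article we replace that part by an argument of half a page. The proof of the theorem then runs as follows.
\par\noindent 1. One identity describes the effect of a reflection on $X_M$, for any $M$. Simple reflections, applied in cyclic order, drive the dimension vector of an indecomposable module out of the positive cone. Hence its $X_M$ lies on the belt. The rule $X_{M\oplus N}=X_MX_N$ comes with no further work.
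\par\noindent 2. Let $z$ be any cluster variable. The orders of the poles of the $u_i$ along $z=0$ form a vector which moves along the belt by the same reflections. It leaves the positive cone for the same reason, so some variable of the belt vanishes along $z=0$.
\par\noindent 3. This variable is then divisible by $z$, and therefore equal to $z$.

From the theory of cluster algebras we need only a general form of the Laurent phenomenon, the starfish theorem of \cite{BFZ}. We include its proof in Section \ref{starproof}, so that the reader can see the whole cost of the argument. The finiteness of the set of cluster variables and the description of their denominators become consequences, see Section \ref{denom}.

The identity of step 1 is known: see \cite{Rup,Mou}, or specialize the mutation rule of \cite{DWZ} to a sink. Step 3 combines divisibility in upper cluster algebras, as studied by Cao, Keller and Qin \cite{CKQ}, with the proof by Geiss, Leclerc and Schr\"oer \cite{GLS} that cluster variables are irreducible. Its conclusion also follows from the positivity of denominator vectors \cite{CL}, and \cite{Dai} has a similar argument for Laurent phenomenon algebras. The recurrence in step 2 is that of denominator vectors \cite{FZ4} and of tropical friezes \cite{Guo,CGL}. What we have not found in the literature is the use of steps 2 and 3 to show that the belt contains every cluster variable.

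\section{Recollection from cluster algebras and quiver representations}

\subsection{}\label{seeds}
Let $m\geq n$, and write $[b]_+=\max(b,0)$. A seed $t=(\ux,B)$ consists of free generators $\ux=(x_1,\dots,x_m)$ of a field of rational functions over $\Q$, and of an $m\times n$ integer matrix $B$ whose top $n\times n$ block is antisymmetric. For $k\leq n$, the mutation $\mu_kt$ is obtained by replacing $x_k$ with $x_k'$, where
\begin{equation}\label{exchange}
x_kx_k'=P_k:=\prod_ix_i^{[b_{ik}]_+}+\prod_ix_i^{[-b_{ik}]_+},
\end{equation}
by changing the signs of row $k$ and column $k$ of $B$, and by setting
\begin{equation}\label{matrix}
b'_{ij}=b_{ij}+[b_{ik}]_+b_{kj}+b_{ik}[-b_{kj}]_+\qquad(i,j\neq k).
\end{equation}
Mutation is an involution. The cluster variables are the first $n$ variables of the seeds obtained by iterated mutation. The remaining variables never change, and are called frozen.

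Call a rational function \emph{subtraction-free} if it is a quotient of nonzero polynomials with nonnegative coefficients. By (\ref{exchange}), every cluster variable is subtraction-free in the variables of every seed. Put $L_t=\Z[x_1^{\pm1},\dots,x_m^{\pm1}]$. The starfish theorem \cite[Corollary 1.9]{BFZ} reads as follows.

\begin{theorem}\label{star}
If $B$ has rank $n$, then the ring $\U=L_t\cap L_{\mu_1t}\cap\dots\cap L_{\mu_nt}$ does not change when $t$ is mutated. In particular, $\U$ contains all cluster variables and is contained in $L_s$ for every seed $s$.
\end{theorem}

\subsection{}\label{coxeter}
From now on, $Q$ is an orientation of a Dynkin diagram $\Delta$ of type A-D-E. We number its vertices $1,\dots,n$ so that $i\to j$ implies $i>j$. The matrix $B_Q$ has $b_{ij}=-b_{ji}=1$ for each arrow $i\to j$, and zeros elsewhere. The algebra $\A(B_Q)$ is the $\Q$-subalgebra of $\F=\Q(u_1,\dots,u_n)$ generated by the cluster variables of the seed $t_0=(\uu,B_Q)$.

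Mutation at a sink reverses the arrows which end there. Let $k_1,k_2,\dots$ be the periodic sequence $1,\dots,n,1,\dots,n,\dots$, and set $t_r=\mu_{k_r}t_{r-1}$. By the choice of the numbering, $k_r$ is a sink of the quiver of $t_{r-1}$. We call $(t_r)_{r\geq0}$ the \emph{belt}, and we denote by $z_r$ the variable created at step $r$.

Let $\alpha_1,\dots,\alpha_n$ be the standard basis of $\Z^n$. The simple reflection $s_k$ replaces the coordinate $d_k$ of a vector $\ud$ by $\sum_jd_j-d_k$, where $j$ runs over the neighbours of $k$. The hypothesis on $\Delta$ enters through the following lemma from \cite{BGP}.

\begin{lemma}\label{cox}
If $\ud\in\Z^n$ is nonzero, then $s_{k_r}\cdots s_{k_1}\ud$ has a negative coordinate for some $r\geq0$.
\end{lemma}
\begin{proof}
The $s_k$ preserve the positive definite Cartan form on $\Z^n$, so $c=s_n\cdots s_1$ has finite order $h$. As $s_k$ changes only the $k$-th coordinate, a vector fixed by $c$ is fixed by each $s_k$. It is then orthogonal to each $\alpha_k$, hence zero. Thus $\ud+c\ud+\dots+c^{h-1}\ud=0$, and the terms cannot all be nonnegative.
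\end{proof}

\subsection{}\label{bgp}
A module means a finite dimensional complex representation of $Q$, and $S_k$ is the simple module at $k$. Let $k$ be a sink, and let $Q'$ be obtained by reversing the arrows at $k$. A module $M$ consists of its restriction $M^\circ$ to $Q\setminus\{k\}$ and of a linear map
\[
\varphi:V=\bigoplus_{j\to k}M_j\longrightarrow M_k .
\]
Its reflection $RM$ is the $Q'$-module given by $M^\circ$ and the inclusion of $K=\ker\varphi$ in $V$. The functor $R$ is additive, and $RS_k=0$.

If $M\not\simeq S_k$ is indecomposable, then $\varphi$ is onto, since a complement of its image splits off. In this case $\dimv RM=s_k\dimv M$. Dually, an indecomposable $Q'$-module other than $S_k$ has an injective map at $k$. Now $Q$-modules with a surjective map and $Q'$-modules with an injective map both amount to pairs $(M^\circ,K\subset V)$. Hence $R$ is a bijection between the classes of indecomposables other than $S_k$ on the two sides \cite{BGP}.

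\subsection{}
Let $\Gr_{\ue}(M)$ be the projective variety of submodules of $M$ of dimension vector $\ue$, and let $\Gr(M)$ be the disjoint union of these varieties. We write $\chi$ for the Euler characteristic with compact support, which is additive and is multiplicative in locally trivial fibrations. For a constructible function $f$ on a variety $Y$, put $\int_Yf=\sum_aa\,\chi(f^{-1}(a))$. The Grassmannian of $a$-planes in $\C^b$ has Euler characteristic $\binom ba$. So, for an indeterminate $p$,
\begin{equation}\label{binom}
\int_{H\subset\C^b}p^{\dim H}=\int_{H\subset\C^b}p^{\operatorname{codim}H}=(1+p)^b .
\end{equation}

\section{The main Theorem}

\subsection{}
Let $\langle\ud,\ue\rangle=\sum_id_ie_i-\sum_{i\to j}d_ie_j$ be the Euler form. For a module $M$ of dimension vector $\um$, the function of \cite{CC} is
\[
X_M=\sum_{\ue}\chi(\Gr_{\ue}(M))\prod_iu_i^{-\langle\ue,\alpha_i\rangle-\langle\alpha_i,\um-\ue\rangle}.
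\]
Expanding the exponents, we get $X_M=\int_{\Gr(M)}w$, where a submodule $N$ of dimension vector $\ue$ has weight
\begin{equation}\label{weight}
w(N)=\prod_iu_i^{-m_i}\prod_{i\to j}u_j^{e_i}u_i^{m_j-e_j}.
\end{equation}
Denote by $E_Q$ the $\Q[u_1,\dots,u_n]$-span of all the $X_M$ in $\F$.

\begin{theorem}[Caldero--Chapoton]\label{main}
Let $Q$ be of type A-D-E. Then $E_Q$ is a subalgebra of $\F$, equal to $\A(B_Q)$. Its cluster variables are exactly $u_1,\dots,u_n$ and the $X_M$ with $M$ indecomposable.
\end{theorem}

Any arrow of the tree $Q$ can be reversed by mutations at sinks: mutate, in increasing order, at the vertices on the side to which it points. So, up to isomorphism, this algebra depends only on $\Delta$; it is the algebra $\A(\Delta)$ of \cite{CC}.

The theorem is proved in the next three subsections.

\subsection{}
We first compare $X_M$ and $X_{RM}$, in the notation of Section \ref{bgp}. Put $p=\prod_{j\to k}u_j$, so that $u_ku_k'=1+p$. We write $X'$ for the functions attached to $Q'$, with $u_k'$ in place of $u_k$.

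\begin{proposition}\label{reflect}
For every module $M$, we have $X_M=(u_k')^{\dim\operatorname{coker}\varphi}\,X'_{RM}$.
\end{proposition}
\begin{proof}
Restriction to $Q\setminus\{k\}$ maps both $\Gr(M)$ and $\Gr(RM)$ to $\Gr(M^\circ)$, and we integrate along the fibers. Fix $N^\circ\subset M^\circ$, of weight $w^\circ$ for $Q\setminus\{k\}$, and put $W=\bigoplus_{j\to k}N^\circ_j\subset V$.

The fiber in $\Gr(M)$ consists of the subspaces $\varphi(W)\subset H\subset M_k$, with weight $w^\circ u_k^{\dim W-m_k}p^{\operatorname{codim}H}$. By (\ref{binom}), it contributes
\[
w^\circ u_k^{\dim W-m_k}(u_ku_k')^{\dim M_k/\varphi(W)}
=w^\circ u_k^{\dim W\cap K}(u_k')^{\dim M_k/\varphi(W)}.
\]
The fiber in $\Gr(RM)$ consists of the subspaces $H\subset W\cap K$, with weight $w^\circ(u_k')^{\dim V/W-\dim K}p^{\dim H}$. It contributes
\[
w^\circ(u_k')^{\dim V/W-\dim K}(u_ku_k')^{\dim W\cap K}
=w^\circ u_k^{\dim W\cap K}(u_k')^{\dim\varphi(V)/\varphi(W)}.
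\]
The ratio of the two is $(u_k')^{\dim M_k/\varphi(V)}$, whatever $N^\circ$ is. Over each locus where $\dimv N^\circ$ and $\dim W\cap K$ are constant, both maps are disjoint unions of Grassmann bundles. Summing over these loci gives the formula.
\end{proof}

\begin{corollary}\label{belt}
We have $X_{M\oplus N}=X_MX_N$ for all modules $M$, $N$. The variables on the belt are exactly the $u_i$ and the $X_M$ with $M$ indecomposable.
\end{corollary}
\begin{proof}
Reflect $M$ successively at $k_1,k_2,\dots$, and let $c_r(M)$ be the dimension of the cokernel met at step $r$. Suppose that $M$ is indecomposable. As long as the current module is not the simple module at the current sink, the cokernel is zero, the next module is indecomposable, and the dimension vector undergoes a simple reflection. By Lemma \ref{cox}, this cannot go on forever. So at some step $r$ we meet $S_{k_r}$; then $c_r(M)=1$, and the next module is zero.

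By additivity, every module is sent to zero in finitely many steps. As $X_0=1$, Proposition \ref{reflect} gives
\[
X_M=\prod_{r\geq1}z_r^{c_r(M)}.
\]
The $c_r$ are additive, which proves the first claim. If $M$ is indecomposable, the product is a single $z_r$.

Conversely, consider the set formed by the variables of a seed of the belt and the functions of the indecomposables computed in that seed. It is unchanged by one step along the belt. Indeed, $X_M=X'_{RM}$ matches the indecomposables other than $S_k$, while $X_{S_k}=u_k'$ and $X'_{S_k}=u_k$. So the set for $t_0$ contains every $z_r$.
\end{proof}

\subsection{}\label{exhaust}
It remains to prove the following.

\begin{proposition}\label{all}
Every cluster variable of $\A(B_Q)$ lies on the belt.
\end{proposition}

To be able to use Theorem \ref{star}, we adjoin frozen variables $y_1,\dots,y_n$ and place an identity matrix below $B_Q$. The new cluster variables are subtraction-free, so we may set $y_1=\dots=y_n=1$ in them. This gives back the old exchange relations, hence the old cluster variables, along any sequence of mutations. It is therefore enough to show that every new cluster variable lies on the new belt, up to a Laurent monomial in the $y_i$. In the rest of this subsection, all seeds are the enlarged ones.

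Fix a seed $t$ and a cluster variable $z$ of $t$, say in position $l$. For a nonzero rational function $f$, let $v(f)$ be the order of vanishing of $f$ along $z=0$, when $f$ is written in the variables of $t$. The Proposition follows at once from the next two lemmas.

\begin{lemma}\label{vanish}
Some cluster variable $x$ of the belt satisfies $v(x)>0$.
\end{lemma}
\begin{proof}
Put $d=-v$. We have $d(y_i)=0$, and $d(f+g)=\max(d(f),d(g))$ for subtraction-free $f$ and $g$. So, in any seed, (\ref{exchange}) gives
\begin{equation}\label{trop}
d(x_k)+d(x_k')=\max\Big(\sum_{i\leq n}[b_{ik}]_+d(x_i),\ \sum_{i\leq n}[-b_{ik}]_+d(x_i)\Big).
\end{equation}
Let $\ud_r\in\Z^n$ be the list of the values of $d$ on the cluster variables of $t_r$. If $\ud_0$ were zero, then by (\ref{trop}) $d$ would vanish on all cluster variables, whereas $d(z)=-1$. Thus $\ud_0\neq0$.

Suppose that all the $\ud_r$ are nonnegative. At a sink $k$, the right side of (\ref{trop}) is then $\max(\sum_{j\to k}d(x_j),0)=\sum_{j\to k}d(x_j)$. This says that $\ud_r=s_{k_r}\ud_{r-1}$ for all $r$, which contradicts Lemma \ref{cox}.
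\end{proof}

\begin{lemma}\label{divide}
If a cluster variable $x$ satisfies $v(x)>0$, then $z/x$ is a Laurent monomial in the $y_i$.
\end{lemma}
\begin{proof}
We claim that $f=x/z$ belongs to $\U$. Since $x\in\U$, it belongs to $L_t$ and to $L_{\mu_jt}$ for $j\neq l$, as $z$ is a unit in these rings. Since $v(x)>0$, its expansion in $L_t$ contains no negative power of $z=P_l/z'$. So it belongs to $L_{\mu_lt}$ as well.

Now choose a seed $s$ containing $x$. The elements $z$ and $f$ lie in $\U\subset L_s$, and their product $x$ is a unit of $L_s$. Hence both are Laurent monomials in the variables of $s$, up to sign. Neither has a negative exponent at a cluster variable $x_j$ of $s$, for it would then be a unit of $L_{\mu_js}$ times a negative power of the nonunit $P_j$, and would not lie in $L_{\mu_js}$. As $zf=x$, it follows that $z$ or $z/x$ is, up to sign, a Laurent monomial in the $y_i$. The first case is excluded, because $z,y_1,\dots,y_n$ are algebraically independent. The sign is $+$, because $z/x$ is subtraction-free.
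\end{proof}

\subsection{}
\emph{Proof of the Theorem.} Corollary \ref{belt} and Proposition \ref{all} identify the cluster variables. By the first claim of Corollary \ref{belt}, the $X_M$ are precisely the monomials in the functions of the indecomposables. So $E_Q$ is the $\Q$-algebra generated by the cluster variables. \qed

\begin{example}
Let $Q$ be $3\to2\to1$, and omit the frozen variables. The mutation at the vertex $2$, which is not a sink, creates $z=(u_1+u_3)/u_2$. In the cluster $(u_1,z,u_3)$, only $u_2$ has a pole along $z=0$. The vectors $\ud_0,\dots,\ud_4$ are
\[
(0,1,0),\quad(1,1,0),\quad(1,0,0),\quad(1,0,0),\quad(-1,0,0),
\]
so $z=z_4$. The first four are also the dimension vectors of the successive reflections of $S_2$, so $X_{S_2}=z_4$. And indeed the two submodules of $S_2$ have weights $u_3/u_2$ and $u_1/u_2$.
\end{example}

\section{Denominators}\label{denom}

The theorem also yields the parametrization of cluster variables which was an input in \cite{CC}.

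\begin{corollary}
The denominator of $X_M$, in lowest terms, is $\prod_iu_i^{m_i}$. Hence the $X_M$ with $M$ indecomposable are distinct from each other and from the $u_i$, and their denominators put them in bijection with the positive roots.
\end{corollary}
\begin{proof}
Fix $i$. By (\ref{weight}), the exponent of $u_i$ in $w(N)$ is at least $-m_i$. Equality means that $N_j=M_j$ for all $i\to j$ and $N_j=0$ for all $j\to i$. Let $A$ be the smallest submodule with the first property and $C$ the largest with the second. We have $A\subset C$, since $Q$ has no oriented cycle. If all the other variables are set to $1$, the coefficient of $u_i^{-m_i}$ in $X_M$ thus becomes $\chi(\Gr(C/A))=X_{C/A}(1,\dots,1)$. This is positive, as $X_{C/A}$ is a product of cluster variables. The last claim follows from Gabriel's theorem, by which $\dimv$ is a bijection from the classes of indecomposables to the positive roots \cite{BGP}.
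\end{proof}

\section{The starfish theorem}\label{starproof}

For completeness we prove Theorem \ref{star}. The argument is the three-step computation from the original proof of the Laurent phenomenon \cite{FZ1}, see also \cite{BFZ}. It does not involve the Dynkin hypothesis.

By (\ref{matrix}), a mutation is a succession of invertible row and column operations, so the matrices of all seeds have rank $n$. Since mutation is an involution, it suffices to show that the intersection formed at $t$ is contained in the one formed at $\mu_jt$. This is a consequence of the following lemma, applied to $s=\mu_jt$.

\begin{lemma}
For every seed $s$ and all $i\neq j$, we have $L_s\cap L_{\mu_i\mu_js}\subset L_{\mu_is}$.
\end{lemma}
\begin{proof}
Denote the variables in positions $i,j$ of the seeds $\mu_is$, $s$, $\mu_js$, $\mu_i\mu_js$ by
\[
(a,b),\qquad(a',b),\qquad(a',b'),\qquad(a'',b').
\]
Let $D$ be the ring of integral Laurent polynomials in the other variables. The ring $L=L_{\mu_is}=D[a^{\pm1},b^{\pm1}]$ is factorial and contains $a'$. We show that $b'$ and $a''$ lie in $L$ and are coprime to $a'$. This is enough, for the intersection is then contained in $L[1/a']\cap L[1/(a''b')]=L$. Below, matrix entries and binomials are those of $s$.

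If $b_{ij}=0$, then $a''=a$, $a'=P_i/a$ and $b'=P_j/b$, with $P_i,P_j\in D$. The Newton polytopes of $P_i$ and $P_j$ are segments parallel to the columns $i$ and $j$, which are linearly independent. A common divisor therefore has a single term, and is a unit.

Otherwise we may assume that $q=b_{ij}>0$, since replacing all matrices by their opposites changes no exchange relation. By (\ref{exchange}) and (\ref{matrix}),
\[
aa'=\beta b^q+\gamma,\qquad bb'=\eta(a')^q+\delta,\qquad
\varepsilon\,a'a''=\gamma(b')^q+\beta\delta^q,
\]
where $\beta,\gamma,\delta,\eta,\varepsilon$ are Laurent monomials in $D$. The second relation shows that $b'$ lies in $L$ and is a unit modulo $a'$. Multiplying the third by $b^q$, we find
\[
\varepsilon b^qa'a''=\gamma\big(\eta(a')^q+\delta\big)^q+\beta b^q\delta^q=\delta^qaa'+a'g(a')
\]
for some polynomial $g$ over $D$. Hence $a''\in L$, and $\varepsilon b^qa''\equiv\delta^qa+g(0)$ modulo $a'$. A common divisor of $a'$ and $a''$ divides $\beta b^q+\gamma$, so up to a unit it does not involve $a$. It also divides $\delta^qa+g(0)$, hence the unit $\delta^q$.
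\end{proof}

\begin{thebibliography}{BMRRT}

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005), 1--52.

\bibitem[BGP]{BGP} I. N. Bernstein, I. M. Gelfand, V. A. Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973), no. 2, 17--32.

\bibitem[BMRRT]{BMRRT} A. B. Buan, B. Marsh, M. Reineke, I. Reiten, G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006), 572--618.

\bibitem[CC]{CC} P. Caldero, F. Chapoton, \emph{Cluster algebras as Hall algebras of quiver representations}, Comment. Math. Helv. 81 (2006), 595--616.

\bibitem[CK]{CK} P. Caldero, B. Keller, \emph{From triangulated categories to cluster algebras II}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 983--1009.

\bibitem[CZ]{CZ} P. Caldero, A. Zelevinsky, \emph{Laurent expansions in cluster algebras via quiver representations}, Mosc. Math. J. 6 (2006), 411--429.

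\bibitem[CKQ]{CKQ} P. Cao, B. Keller, F. Qin, \emph{The valuation pairing on an upper cluster algebra}, arXiv:2204.09576.

\bibitem[CL]{CL} P. Cao, F. Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, arXiv:1803.05281.

\bibitem[CGL]{CGL} P. Cao, A. de St. Germain, J.-H. Lu, \emph{Tropical friezes and cluster-additive functions via Fock--Goncharov duality and a conjecture of Ringel}, arXiv:2311.17712.

\bibitem[CI]{CI} G. Cerulli Irelli, \emph{Geometry of quiver Grassmannians of Dynkin type with applications to cluster algebras}, arXiv:1602.03039.

\bibitem[Dai]{Dai} O. Daisey, \emph{Linear Laurent phenomenon algebras are of finite type}, arXiv:2610.17441.

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. 23 (2010), 749--790.

\bibitem[Dup]{Dup} G. Dupont, \emph{Generic variables in acyclic cluster algebras and bases in affine cluster algebras}, arXiv:0811.2909.

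\bibitem[FWZ]{FWZ} S. Fomin, L. Williams, A. Zelevinsky, \emph{Introduction to cluster algebras, Chapters 4--5}, arXiv:1707.07190.

\bibitem[FZ1]{FZ1} S. Fomin, A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[FZ2]{FZ2} S. Fomin, A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003), 63--121.

\bibitem[FZ4]{FZ4} S. Fomin, A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007), 112--164.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. 18 (2013), 249--274.

\bibitem[Guo]{Guo} L. Guo, \emph{On tropical friezes associated with Dynkin diagrams}, Int. Math. Res. Not. (2013), 4243--4284.

\bibitem[Mou]{Mou} L. Mou, \emph{Locally free Caldero--Chapoton functions via reflections}, arXiv:2206.02289.

\bibitem[Rup]{Rup} D. Rupel, \emph{On a quantum analog of the Caldero--Chapoton formula}, Int. Math. Res. Not. (2011), 3207--3236.

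\end{thebibliography}

\end{document}
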